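# Stem structures in quasi-resonant solutions of the Kadomtsev–Petviashvili equation with arbitrarily many solitons and breathers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A nearly resonant collision of two waves produces a long ridge called a stem. We determine the stems for any number of waves and any pattern of simultaneous quasi-resonances, for the solitons of the KPII equation and for the breathers and solitons of the KPI equation. The pattern is recorded by a graph whose edges are the waves. Away from junctions, the solution is close to a single soliton or breather, and the possible stems are given by the paths of the graph. For KPII the error bound is uniform in space, time and the phases for every graph. For KPI this is true if and only if the breathers form no cycle. A cycle can create a peak far from all trajectories, although in a given large region this happens only for a small set of phases. We also obtain sharp bounds for the lengths and lifetimes of stems, and the limit and first correction of the midpoint amplitude of the KPI breather-soliton stem.

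## 1 Introduction

When two solitary waves cross at almost the resonant angle, the crossing opens into two V-shaped corners joined by a ridge. Such stems have been photographed on flat beaches [1]. The standard model for them is the Kadomtsev–Petviashvili equation

$$(u_t+6uu_x+u_{xxx})_x\pm3u_{yy}=0, \tag{1.1}$$

with the upper sign for KPII and the lower sign for KPI. Its multi-soliton solutions [2] are $u=2(\ln f)_{xx}$, where

$$f=\sum_{I}\Big(\prod_{i<j\in I}a_{ij}\Big)e^{\sum_{i\in I}\xi_i},\qquad \xi_i=\phi(P_i)-\phi(Q_i)+\xi_i^0,\qquad a_{ij}=\frac{(P_i-P_j)(Q_i-Q_j)}{(P_i-Q_j)(Q_i-P_j)}. \tag{1.2}$$

Here $I$ runs over all sets of indices. The phase is $\phi(\nu)=\nu x+\nu^2y-4\nu^3t$ for KPII and $\phi(\nu)=\nu x+i\nu^2y-4\nu^3t$ for KPI. We write $k_i=P_i-Q_i$. A collision is quasi-resonant when some $a_{ij}$ is near $0$ (the weak case) or near $\infty$ (the strong case).

For KPII, resonance was found by Miles [3], and Ohkuma and Wadati [4] described the two-soliton stem as a virtual soliton. Larger patterns are studied by comparing the exponentials in $f$ [5, 6, 7], and we use the same idea. The classifications in [5, 7] keep the spectral parameters fixed and work on scales at which phase shifts are negligible, so they do not see quasi-resonant stems.

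For KPI, a conjugate pair $\xi_2=\bar\xi_1$ gives a breather, also called a periodic soliton or lump chain. Resonances of two such waves, and their long-range interaction through a messenger wave, were studied by Tajiri, Murakami and Arai [8, 9]. Networks of lump chains with fixed spectral parameters were constructed in [10]. Ref. [11] gives examples in which line solitons exchange a lump or a chain of finite lifespan.

The closest work is that of Yuan, He and Cheng [12]. They computed the endpoints, lengths and profiles of the stems for two KPII solitons and for one KPI breather with one soliton. In the KPI case they compared the stem with the virtual soliton numerically and left the limit of its midpoint amplitude open. Their later paper [13] treats three exactly resonant KPII solitons. We know of no description that covers arbitrarily many waves and stays uniform as resonance is approached. The main difficulty is that the terms of the KPI tau function oscillate, so its largest terms can cancel.

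Our results are the following.

- For any number of KPII solitons, we classify the stems and approximate the solution with a uniform error bound (Theorem 1).
- For both equations, we locate the stems and give sharp bounds for their lengths and lifetimes (Theorem 2). The four length formulas of [12] are the case of two waves.
- For any number of KPI breathers and solitons, the uniform approximation holds if and only if the breathers form no cycle of quasi-resonances. With cycles, it holds on large regions for most phases (Theorems 3 and 4).
- We find the midpoint limit left open in [12], and show that the exponential term in our error bound is sharp (Proposition 2).

Section 2 treats KPII and develops the tools common to both equations. Section 3 treats KPI, and Section 4 gives conclusions.

## 2 Stem structure in the quasi-resonant N-soliton of the KPII equation

### 2.1 Basic summary of the N-soliton

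Let $N\ge2$, let the $2N$ real numbers $P_j,Q_j$ be distinct, and assume the regularity condition $a_{ij}>0$. Wave $j$ has two *ends* $j^\pm$, with spectral points $\nu_{j^+}=P_j$ and $\nu_{j^-}=Q_j$. An end $\alpha$ has the phase $\phi_\alpha=\phi(\nu_\alpha)+\phi^0_\alpha$.

A *state* $S$ selects one end of every wave. Its *weight* is

$$w_S=\exp\Big(\sum_{\alpha\in S}\operatorname{Re}\phi_\alpha\Big)\prod_{\{\alpha,\beta\}\subset S}q_{\alpha\beta}, \tag{2.1}$$

where $q_{\alpha\beta}=|\nu_\alpha-\nu_\beta|$. We have $a_{ij}=q_{i^+j^+}q_{i^-j^-}/(q_{i^+j^-}q_{i^-j^+})$. Hence $\tau=\sum_Sw_S$, divided by the weight of $\{1^-,\dots,N^-\}$, is (1.2) with arbitrary real $\xi_j^0$. Thus $u=2(\ln\tau)_{xx}$.

Quasi-resonance means that spectral points of different waves are close. We fix distinct numbers $\zeta_c$, indexed by *vertices* $c$, and attach every end $\alpha$ to a vertex with

$$|\nu_\alpha-\zeta_c|\le\epsilon .$$

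The two ends of a wave are attached to different vertices. The waves are then the edges of a graph $\Gamma$, the *resonance graph*. Two parallel edges count as a cycle.

**Remark 1.** This setting contains weak, strong and mixed quasi-resonances. The distances between points at one vertex may be of unrelated sizes. Throughout, $\epsilon$ is sufficiently small, and all constants depend only on $N$ and the $\zeta_c$. In particular, they do not depend on $\mathbf x=(x,y,t)$ or on the phase constants.

For use in Section 3 we allow a special vertex $0$, whose ends are called *free*. There is no such vertex for KPII. Lemmas 1–3 and Theorem 2 need only the following property of the factors in (2.1):

$$\ln q_{\alpha\beta}=\begin{cases}\ln|\nu_\alpha-\nu_\beta|+O(1),&\alpha,\beta\text{ at the same vertex }c\ne0,\\ O(1),&\text{otherwise.}\end{cases} \tag{2.2}$$

The *occupation* $d(S)$ is the vector that counts the ends of $S$ at each vertex. For an occupation $g$, put

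$$W_g=\max_{d(S)=g}w_S,\qquad \phi_g=\sum_cg_c\,\phi(\zeta_c).$$

At a given point $\mathbf x$, let $d,d',d''$ be the occupations with the three largest weights, and set

$$W=W_d\ge W_{d'}\ge W_{d''},\qquad R=\ln(W/W_{d''}).$$

The *trajectories* form the set $W_d=W_{d'}$. The gap $R$ vanishes where three occupations tie.

### 2.2 The dominant terms

A state $S$ orients each edge of $\Gamma$ away from its selected end. A *trail* of $S$ is a directed walk with distinct edges that does not pass through $0$, although it may begin or end there.

For a set $\gamma$ of waves, let $S^\gamma$ be the state obtained by switching these waves to their other ends. If $\gamma$ is a trail from $c$ to $c'$, then

$$d(S^\gamma)=d(S)-\mathbf 1_c+\mathbf 1_{c'}.$$

We call the trail *active* if $c\ne c'$.

The next lemma is an exchange inequality of the kind known for valuated matroids and M-concave functions [14, 15]. We prove the form needed here.

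**Lemma 1.** *There is $C_0\ge1$ with the following property. For any states $S,T$, the waves on which they differ split into trails $\gamma_1,\dots,\gamma_n$ of $S$ such that:*

*(a) at a vertex $c\neq0$, no two of the increments $d_c(S^{\gamma_i})-d_c(S)$ have opposite signs;*

*(b) $w_T/w_S\le C_0\prod_i(w_{S^{\gamma_i}}/w_S)$;*

*(c) if $|d_c(S)-d_c(T)|\ge2$ for some $c\ne0$, then $w_Sw_T\le C_0\,\epsilon W^2$.*

*Proof.* For $0<\rho<1$, join two ends at the same vertex $c\ne0$ if their spectral points are at most $\rho$ apart. Call the connected components $\rho$-blocks. Let $\delta_{\alpha\beta}$ be the least $\rho$ for which $\alpha,\beta$ lie in one block. Then $\delta_{\alpha\beta}\le|\nu_\alpha-\nu_\beta|\le2N\delta_{\alpha\beta}$. By (2.2), $\ln w_S=\Phi(S)+O(1)$, where

$$\Phi(S)=\sum_{\alpha\in S}\operatorname{Re}\phi_\alpha-\int_0^1\sum_{\rho\text{-blocks }B}\binom{|S\cap B|}{2}\frac{d\rho}{\rho}.$$

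At each vertex $c\ne0$, match ends of $S\setminus T$ with ends of $T\setminus S$. Always take an available pair with the least $\delta_{\alpha\beta}$, and continue until none is left. The matched pairs link the differing waves into trails, some of which may be closed.

In any block $B$, the differing ends that are not matched inside $B$ lie all in $S\setminus T$ or all in $T\setminus S$. Otherwise two of them would have been matched to each other before either was matched outside $B$ or left over.

For a union $\gamma$ of these trails, put $r_\gamma(B)=|S^\gamma\cap B|-|S\cap B|$. A pair matched inside $B$ belongs to one trail and contributes zero. So, for fixed $B$, the numbers $r_\gamma(B)$ never have opposite signs. For $\rho\ge2\epsilon$ the blocks are whole vertices, which proves (a).

For disjoint unions $\gamma,\gamma'$ of trails, expanding the binomial coefficients gives

$$\Phi(S^{\gamma\cup\gamma'})+\Phi(S)-\Phi(S^\gamma)-\Phi(S^{\gamma'})=-\int_0^1\sum_Br_\gamma(B)\,r_{\gamma'}(B)\frac{d\rho}{\rho}\le0. \tag{2.3}$$

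Induction on the number of trails proves (b).

For (c), let $\gamma$ be one trail with nonzero increment at $c$, and let $\gamma'$ be the union of the others. The sum in (2.3) is at least $1$ for $2\epsilon\le\rho<1$. The right side is therefore at most $\ln(2\epsilon)$, and $w_{S^\gamma}w_{S^{\gamma'}}\le W^2$. ∎

**Lemma 2.** *Suppose $R\ge R_0:=1+\ln C_0$, and let $S$ have occupation $d$ and weight $W$. Then $d'=d-\mathbf 1_c+\mathbf 1_{c'}$ for some $c\neq c'$. Moreover, $S$ has a trail $\gamma$ from $c$ to $c'$ with $w_{S^\gamma}\ge W_{d'}/C_0$.*

*Proof.* Apply Lemma 1 to $S$ and a state $T$ of occupation $d'$ and weight $W_{d'}$. Every factor in (b) is at most $1$.

Suppose two or more trails are active. Each has a terminal vertex other than $0$, so by (a) none of them alone produces the occupation $d$ or $d'$. Then $e^{-R}\le W_{d'}/W\le C_0e^{-2R}$, which contradicts $R\ge R_0$. So exactly one trail is active, and (b) gives its weight bound. ∎

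The gap is large outside boundedly many discs. Let $\mathbf p_c$ be the $(x,y)$-gradient of $\operatorname{Re}\phi(\zeta_c)$. Call the vertices *generic* if the differences $\mathbf p_c-\mathbf p_{c'}$ of any two distinct pairs $\{c,c'\}$ are linearly independent. This condition is used only in the next lemma.

**Lemma 3.** *For generic vertices there is a set $J_t$ of at most $8^N$ points of the plane, each moving with constant velocity, such that*

$$e^{-R}\le C\big(\sqrt\epsilon+e^{-\operatorname{dist}((x,y),J_t)/C}\big). \tag{2.4}$$

*Proof.* Let $J_t$ consist of the solutions of $w_S=w_{S^\gamma}=w_{S^{\gamma'}}$, where $S$ is any state and $\gamma,\gamma'$ are active trails with different terminal pairs. By genericity, each such linear system has a uniformly bounded inverse.

At the given point, choose states $S,T',T''$ that realize $W_d,W_{d'},W_{d''}$. Apply Lemma 1 to $(S,T')$ and to $(S,T'')$. By (b), every resulting trail satisfies $e^{-R}/C_0\le w_{S^\gamma}/w_S\le1$.

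If two of the active trails have different terminal pairs, the point is within $C(R+1)$ of $J_t$. Otherwise $d,d',d''$ lie on one line $d+\mathbb Z(\mathbf 1_{c'}-\mathbf 1_c)$. Two of them then differ by at least $2$ at a vertex other than $0$, and (c) gives $e^{-2R}\le C_0\epsilon$. ∎

### 2.3 Asymptotic forms of the arms and stems

Put $F_g=\sum_{d(S)=g}w_S$.

**Theorem 1.** *For KPII and every resonance graph, at every point $\mathbf x$,*

$$|u|\le C\,(\epsilon+W_{d'}/W). \tag{2.5}$$

*If $R\ge R_0$ at $\mathbf x$, and $c,c'$ are as in Lemma 2, then on the unit ball about $\mathbf x$,*

$$|u-u_{cc'}|\le C\,(\epsilon+e^{-R}). \tag{2.6}$$

*Here $u_{cc'}=\frac12(\zeta_{c'}-\zeta_c)^2\operatorname{sech}^2(X/2)$ is the exact soliton with $X=\phi(\zeta_{c'})-\phi(\zeta_c)+\mathrm{const}$ and $X(\mathbf x)=\ln(F_{d'}/F_d)$.*

*Proof.* For $|\mathbf h|\le1$ we have, together with two derivatives,

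$$\tau(\mathbf x+\mathbf h)=\sum_gF_g(\mathbf x)\,e^{\phi_g(\mathbf h)}+O(\epsilon W).$$

All terms are positive, and $W_g\le F_g\le2^NW_g$.

Keeping only $g=d$ makes a relative error $O(\epsilon+W_{d'}/W)$. The logarithm of this term is affine, which gives (2.5).

Keeping $g=d$ and $g=d'$ makes a relative error $O(\epsilon+e^{-R})$. By Lemma 2, $\phi_{d'}-\phi_d=\phi(\zeta_{c'})-\phi(\zeta_c)$, so these two terms form the tau function of $u_{cc'}$. ∎

A trajectory that carries $u_{cc'}$ is an *arm* if $c,c'$ are adjacent in $\Gamma$, and a *stem* otherwise.

### 2.4 Endpoints, length and lifetime of the stem

Let $\gamma$ be a trail of $S$, with waves numbered $1,\dots,m$ in order and $m\ge2$. The associated piece of trajectory in space-time is

$$\Sigma=\{\mathbf x:\ w_S=w_{S^\gamma}=W\}.$$

If $\Gamma$ is a forest, the occupation determines the state. Indeed, the edges on which two states differ have a leaf, and the occupations differ there. In that case, by Lemma 2, every stem point with $R\ge R_0$ lies in such a set $\Sigma$.

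Let $\alpha_l$ be the end of wave $l$ selected by $S$, and let $\beta_l$ be its other end. Let $S_{ij}$ be $S$ with the waves $i+1,\dots,j$ switched, so that $S_{0m}=S^\gamma$ and $S_{mm}=S$. Define

$$H_i=\ln\frac{w_{S_{0m}}}{w_{S_{im}}}\quad(1\le i\le m),\qquad L_i=\sum_{l\le i<k\le m}\ln\frac{q_{\alpha_l\alpha_k}\,q_{\beta_l\beta_k}}{q_{\alpha_l\beta_k}\,q_{\beta_l\alpha_k}}\quad(1\le i<m).$$

For KPII the summands of $L_i$ are the phase shifts $\pm\ln a_{lk}$.

The function $H_i$ equals $\sum_{l\le i}\operatorname{Re}(\phi_{\beta_l}-\phi_{\alpha_l})$ plus a constant that depends only on the spectral points. Let $\mathbf k_i$ be its $(x,y)$-gradient, let $\nabla$ be the space-time gradient, and put

$$D_i=\det(\mathbf k_i,\mathbf k_m),\qquad \Delta_{ij}=\det(\nabla H_i,\nabla H_j,\nabla H_m).$$

**Theorem 2.** *(a) The set $\Sigma$ is contained in*

$$\Sigma^*=\{H_m=0,\ \ 0\le H_i\le L_i\ \text{ for }0<i<m\}.$$

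*If $\Sigma$ is nonempty, its length at any time and its lifetime satisfy*

$$\text{length}\le\min_{i<m}\frac{L_i\,|\mathbf k_m|}{|D_i|},\qquad \text{lifetime}\le\min_{i<j<m}\frac{L_i|D_j|+L_j|D_i|}{|\Delta_{ij}|}, \tag{2.7}$$

*where terms with zero denominator are omitted.*

*(b) Suppose $\gamma$ is a path, that is, its vertices are distinct. Then $L_i=-\ln|\nu_{\beta_i}-\nu_{\alpha_{i+1}}|+O(1)$. At a point of $\Sigma^*$, put $r=\min_{i<m}\min(H_i,L_i-H_i)$. Assume that every state differing from $S$ outside $\gamma$ has weight at most $e^{-r}w_S$ there, which is automatic if $m=N$. If $r\ge C$, then the point lies in $\Sigma$ and $R=r+O(1)$.*

*Proof.* (a) By (2.1), $w_Sw_{S_{0m}}=e^{L_i}w_{S_{0i}}w_{S_{im}}$. On the plane $H_m=0$ this gives

$$w_{S_{im}}=e^{-H_i}w_S,\qquad w_{S_{0i}}=e^{H_i-L_i}w_S. \tag{2.8}$$

On $\Sigma$ both weights are at most $w_S$, which proves the inclusion.

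At fixed $t$, the function $H_i$ changes along the line $H_m=0$ at the rate $|D_i|/|\mathbf k_m|$. This gives the length bound. By Cramer's rule, $t=(D_jH_i-D_iH_j)/\Delta_{ij}+\mathrm{const}$ on $H_m=0$. This gives the lifetime bound.

(b) On a path, the only pair in $L_i$ that shares a vertex is $(\beta_i,\alpha_{i+1})$. So (2.2) gives the estimate of $L_i$.

For the same reason, $w_Sw_{S_{0j}}=e^{L_i+O(1)}w_{S_{0i}}w_{S_{ij}}$ for $0<i<j<m$. With (2.8) we obtain

$$\ln(w_{S_{ij}}/w_S)=H_j-L_j-H_i+O(1).$$

Thus switching any proper subpath gives a weight at most $Ce^{-r}w_S$.

Let $T\ne S,S^\gamma$ agree with $S$ outside $\gamma$. Its trails in Lemma 1 are proper subpaths, so $w_T\le Ce^{-r}w_S$. The remaining states are covered by the assumption. Hence the point lies in $\Sigma$ and $R\ge r-C$. The states in (2.8) have occupations different from those of $S$ and $S^\gamma$, so $R\le r$. ∎

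Theorem 2 has the following consequences.

**Every path produces a stem.** Take any path of $\Gamma$ that joins nonadjacent vertices and does not pass through $0$. The phase constants of its waves enter $H_1,\dots,H_m$ triangularly, so we can prescribe $H_m=0$ and $H_i=L_i/2$ at a chosen point. The other phase constants do not enter the $H_i$. They can be chosen so that the assumption in (b) holds on any given bounded set. We obtain a stem with $R=\frac12\min_iL_i+O(1)$ at its centre.

Together with Lemma 2, this shows that the possible stems are exactly the waves $u_{cc'}$ for such pairs of vertices. For a KPII tree with $N$ edges there are $\binom N2$ of them.

**The bounds are sharp.** Since $L_i\ge|\ln\epsilon|-C$, the stem just constructed attains the length bound, when it is finite, up to a factor $1+O(1/|\ln\epsilon|)$. For $m=3$ and $\Delta_{12}\ne0$, the set $\Sigma^*$ is a parallelogram, and the lifetime bound is attained up to the same factor. The length then grows linearly, stays constant, and shrinks linearly.

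**Two waves.** For $m=N=2$ there are four states, so $\Sigma=\Sigma^*$. The length is exactly $L_1|\mathbf k_2|/|D_1|$, which is the formula of [12] in both the weak and the strong case.

**Remark 2.** For KPII and any $\Gamma$, a stem whose vertices are at distance at least $3$ in $\Gamma$ is transient. At a stem point with $R\ge R_0$, the trail of Lemma 2 satisfies $-\ln C_0\le H_m\le0$ and $-\ln C_0\le H_i\le L_i$. It visits two further distinct vertices. The corresponding $\Delta_{ij}$ is, up to $O(\epsilon)$, a Vandermonde determinant of four distinct numbers times $\pm4$. These stem points therefore lie in boundedly many space-time regions of diameter $O(1+\max|\ln a_{ij}|)$.

For example, take disjoint intervals $[Q_j,P_j]$, $j=1,2,3$, in increasing order, and let the two gaps between them tend to zero. The stem joining the extreme vertices has limiting amplitude $\frac12(k_1+k_2+k_3)^2$. Its lifetime is asymptotic to

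$$\frac1{4k_2}\left(\frac{\ln a_{12}}{k_1(k_2+k_3)}+\frac{\ln a_{23}}{k_3(k_1+k_2)}\right).$$

## 3 Stem structure in the quasi-resonant multi-breather-soliton of the KPI equation

### 3.1 Basic summary of the multi-breather-soliton

Consider $N\ge2$ waves, of which $M$ are line solitons and the rest are regular breathers. We use the Grammian form of the solution [10]. Appendix A shows that it is the same family as (1.2).

A breather has two ends, with spectral points in $\operatorname{Re}\nu>0$. A soliton has one such end $j^+$ and a free end $j^-$ with $\nu_{j^-}=0$. The nonzero spectral points are distinct, and the constants $\phi^0_\alpha$ are complex. Free ends are attached to the vertex $0$, with $\zeta_0=0$. All other vertices have $\operatorname{Re}\zeta_c>0$. Deleting the vertex $0$ from $\Gamma$ leaves the *breather graph* $\Gamma^\circ$.

We work in $L^2(-\infty,0)\oplus\mathbb C^M$. Put $v(\nu)=\sqrt{2\operatorname{Re}\nu}\,e^{\nu s}$, $s<0$. Let $v_\alpha=v(\nu_\alpha)$ if $\alpha$ is not free, and assign the standard basis vectors $e_j$ of $\mathbb C^M$ to the free ends. Then $u=2(\ln\tau)_{xx}$, where

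$$\tau=\det\big(\langle\psi_j,\psi_k\rangle\big)=\|\Psi\|^2,\qquad \Psi=\psi_1\wedge\dots\wedge\psi_N,\qquad \psi_j=e^{\phi_{j^+}}v_{j^+}+e^{\phi_{j^-}}v_{j^-}. \tag{3.1}$$

The $v_\alpha$ are linearly independent, so $\tau>0$.

For a finite set $Z$ in the right half-plane, let $v_Z=\bigwedge_{z\in Z}v(z)$ and $b_Z(\nu)=\prod_{z\in Z}\frac{\nu-z}{\nu+\bar z}$. Cauchy's determinant formula gives

$$\langle v_Z\wedge v(\nu),\,v_Z\wedge v(\nu')\rangle=\|v_Z\|^2\,b_Z(\nu)\,\overline{b_Z(\nu')}\,\langle v(\nu),v(\nu')\rangle. \tag{3.2}$$

Expand $\Psi$ as a sum over states. By (3.2), the term of a state $S$ has norm $w_S$ as in (2.1), with

$$q_{\alpha\beta}=\frac{|\nu_\alpha-\nu_\beta|}{|\nu_\alpha+\bar\nu_\beta|},\qquad q_{\alpha\beta}=1\ \text{ if either end is free.}$$

Property (2.2) holds, so Lemmas 1–3 and Theorem 2 apply. For one breather and one soliton, $L_1=\big|\ln|a_{13}|\big|$, and we recover the two KPI length formulas of [12].

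The single wave with spectral points $\zeta=\zeta_c$ and $\zeta'=\zeta_{c'}$ is

$$u_{cc'}=2\partial_x^2\ln(\cosh X+\mu\cos Y),\qquad X+iY=\phi(\zeta')-\phi(\zeta)+\mathrm{const},\qquad \mu=\frac{2\sqrt{\operatorname{Re}\zeta\operatorname{Re}\zeta'}}{|\zeta+\bar\zeta'|}<1. \tag{3.3}$$

It is a line soliton if one vertex is $0$, and a breather otherwise.

To find its amplitude, write $\zeta'-\zeta=\kappa+i\lambda$ and $z=-\mu\cos Y/\cosh X\le\mu$. Then $u_{cc'}\le2(\kappa^2+\lambda^2z)/(1-z)$, with equality at $X=0$, $Y=\pi$. The bound increases with $z$, so

$$\max u_{cc'}=\frac{2(\kappa^2+\mu\lambda^2)}{1-\mu}=2(\operatorname{Re}\zeta+\operatorname{Re}\zeta')^2+4\sqrt{\operatorname{Re}\zeta\operatorname{Re}\zeta'}\,|\zeta+\bar\zeta'|. \tag{3.4}$$

### 3.2 Stem structure when the breathers form no cycle

We first determine which terms of $\Psi$ can cancel. For $c\ne0$ and $1\le r\le N$, put $n_{c,r}=s^{r-1}e^{\zeta_cs}/(r-1)!$. These vectors and the $e_j$ form a fixed linearly independent system.

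Let $\nu_1,\dots,\nu_r$ be spectral points at the vertex $c$, and let $m_i$ be the divided difference of $\nu\mapsto e^{\nu s}$ at $\nu_1,\dots,\nu_i$. Newton's interpolation formula and the Hermite–Genocchi formula give

$$e^{\nu_1s}\wedge\dots\wedge e^{\nu_rs}=\prod_{i<k}(\nu_k-\nu_i)\;m_1\wedge\dots\wedge m_r,\qquad m_i=n_{c,i}+O(\epsilon). \tag{3.5}$$

One consequence is that $|u|\le C$ for every graph. Indeed, $\partial_x\psi_j=\mathcal D\psi_j$, where $\mathcal Dv_\alpha=\nu_\alpha v_\alpha$. We have $\mathcal Dm_i=\nu_im_i+m_{i-1}$, with $m_0=0$. By (3.5), applied to all the points at each vertex, $\mathcal D$ is uniformly bounded on the span of the $v_\alpha$. Hence $\|\Psi_x\|+\|\Psi_{xx}\|\le C\|\Psi\|$.

For an occupation $g$, let $\Omega_g$ be $\bigwedge_{c\ne0}\bigwedge_{r\le g_c}n_{c,r}$, normalized to unit length. Let $e_S$ be the wedge product of the free ends of $S$. By (3.5), the term of $S$ in $\Psi$ equals

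$$z_S\big(\Omega_{d(S)}\wedge e_S+O(\epsilon)\big),\qquad |z_S|=w_S.$$

Here $z_S$ is $\exp\sum_{\alpha\in S}\phi_\alpha$ times a number. This number and the vector in brackets depend only on the spectral points.

Now put $F_g=\sum_{d(S)=g}z_Se_S$. For $|\mathbf h|\le1$ we have, together with two derivatives,

$$\Psi(\mathbf x+\mathbf h)=\sum_ge^{\phi_g(\mathbf h)}\,\Omega_g\wedge F_g(\mathbf x)+O(\epsilon W),\qquad \|F_g\|\le2^NW_g. \tag{3.6}$$

**Proposition 1.** *Let $\Gamma$ be arbitrary, and suppose $\|F_d\|\ge\eta W$ at $\mathbf x$, where $0<\eta\le1$. Then (2.5) holds with its right side divided by $\eta$. If $R\ge R_0$, the same is true of (2.6), with $u_{cc'}$ given by (3.3) and*

$$X(\mathbf x)=\ln\frac{\|F_{d'}\|}{\|F_d\|},\qquad Y(\mathbf x)=\arg\langle\Omega_{d'}\wedge F_{d'},\,\Omega_d\wedge F_d\rangle .$$

*We use the conventions $\arg0=0$, and $u_{cc'}=0$ if $F_{d'}=0$.*

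*Proof.* Both $u$ and $u_{cc'}$ are bounded, so we may assume that the claimed error is small. Keeping only $g=d$ in (3.6) gives the first assertion, as in Theorem 1.

For the second, put $\theta=(\epsilon+e^{-R})/\eta$. Rescale $\Psi$ so that $\max(\|F_d\|,\|F_{d'}\|)=1$. The terms $g=d,d'$ in (3.6) then approximate $\Psi$ within $O(\theta)$. We claim that

$$|\langle\Omega_{d'}\wedge F_{d'},\,\Omega_d\wedge F_d\rangle|=\mu\,\|F_d\|\,\|F_{d'}\|+O(\theta). \tag{3.7}$$

If $c$ or $c'$ is $0$, the two vectors have different numbers of free factors. They are orthogonal and $\mu=0$, so (3.7) holds.

Suppose $c,c'\ne0$. By (3.2), the normalizations of $v_Z\wedge v(\nu)$ and $v_Z\wedge v(\nu')$ have an inner product of modulus $|\langle v(\nu),v(\nu')\rangle|$. Let the points tend to their vertices and use (3.5). This gives $|\langle\Omega_{d'},\Omega_d\rangle|=\mu$. It remains to show that $F_d$ and $F_{d'}$ are almost parallel.

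Put $p=n_{c,d_c}$ and $p'=n_{c',d_{c'}+1}$. Let $\Theta$ be the wedge product of the vectors common to $\Omega_d$ and $\Omega_{d'}$. Then

$$\Psi(\mathbf x)=\Theta\wedge(p\wedge G+p'\wedge G')+O(\theta),$$

where $G,G'$ are fixed nonzero multiples of $F_d,F_{d'}$. Choose a basis monomial $e_I$ of $\bigwedge\mathbb C^M$ that carries the largest coefficient occurring in $G$ or $G'$.

Fix bounded functionals dual to the system $\{n_{c,r},e_j\}$. Let $\iota$ be contraction with the $N-1$ functionals dual to the factors of $\Theta$ and $e_I$. Then $\iota\Psi=\pm(G_Ip+G'_Ip')+O(\theta)$. The vector $\iota\Psi$ lies in the span of the $\psi_j$, so we have the Plücker relation

$$0=\iota\Psi\wedge\Psi=\pm\,\Theta\wedge p\wedge p'\wedge(G_IG'-G'_IG)+O(\theta).$$

Thus $G_IG'-G'_IG=O(\theta)$, while $\max(|G_I|,|G_I'|)\ge1/C$. So one of $F_d,F_{d'}$ is within $O(\theta)$ of a bounded multiple of the other. This proves (3.7).

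Taking the squared norm in (3.6), we find, together with two derivatives,

$$\tau(\mathbf x+\mathbf h)=A^2+A'^2+2\mu AA'\cos Y+O(\theta),$$

where $A=\|F_d\|e^{\operatorname{Re}\phi_d(\mathbf h)}$ and $A'=\|F_{d'}\|e^{\operatorname{Re}\phi_{d'}(\mathbf h)}$. The main term is a tau function of $u_{cc'}$, and it is at least $(1-\mu)(A^2+A'^2)\ge1/C$. Applying $2\partial_x^2\ln$ finishes the proof. ∎

**Theorem 3.** *Suppose the breather graph $\Gamma^\circ$ is a forest. Then, for KPI, (2.5) holds everywhere and (2.6) holds wherever $R\ge R_0$, for all phase constants, with $u_{cc'}$ as in Proposition 1.*

*Proof.* Two distinct states with the same free ends differ only on breathers. These breathers form a nonempty forest, and the occupations differ at a leaf of it. Hence the $e_S$ with $d(S)=d$ are orthonormal, and

$$\|F_d\|^2=\sum_{d(S)=d}w_S^2\ge W^2.$$

Apply Proposition 1 with $\eta=1$. ∎

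Table 1 lists the resulting stems. By Section 2.4, each of them occurs for suitable phases.

| Equation | Path joining the two vertices | Stem | Amplitude |
|---|---|---|---|
| KPII | solitons | line soliton | $\frac12(\zeta_c-\zeta_{c'})^2$ |
| KPI | one soliton, then breathers, ending at $c$ | line soliton | $2(\operatorname{Re}\zeta_c)^2$ |
| KPI | breathers only | breather | (3.4) |

*Table 1. Classification of the stems.*

**Remark 3.** The weak and strong breather-solitons of [12] are both the second row, with a path of two edges. If all waves are KPI line solitons, every path of two edges passes through $0$, so there are no stems for any $N$.

### 3.3 Stem structure when the breathers form a cycle

The two cyclic orientations of a cycle have the same occupation, and their terms can cancel.

**Theorem 4.** *(a) Suppose $\Gamma^\circ$ has a cycle through the vertex $c$. For every small $\epsilon$ and every $\delta>0$, there is a solution with graph $\Gamma$ such that, at the origin,*

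$$W_{d'}/W<\delta\qquad\text{and}\qquad u>16(\operatorname{Re}\zeta_c)^2 .$$

*Thus the conclusion of Theorem 3 holds if and only if $\Gamma^\circ$ is a forest.*

*(b) Let $\Gamma$ be arbitrary. Fix the spectral points, the numbers $\operatorname{Re}\phi^0_\alpha$, a point $\mathbf x_0$ and $0<\eta<1$. Put $\vartheta_j=\operatorname{Im}(\phi^0_{j^+}-\phi^0_{j^-})$. Outside a set of $\vartheta\in[0,2\pi]^N$ of measure at most $C\sqrt\eta$, the conclusions of Proposition 1 hold at all points with $|\mathbf x-\mathbf x_0|\le\eta/(C\epsilon)$.*

*Proof.* (a) Let the vertices of the cycle have the values $z_0=\zeta_c,z_1,\dots,z_{m-1}$, where $m\ge2$. Put $z_m=z_0+\epsilon$ and $E(\nu)=e^{\phi(\nu)}v(\nu)$. We allow coincident spectral points for the moment, and take on the cycle

$$\psi_1=B_0E(z_0)-\Lambda E(z_1),\qquad \psi_m=\Lambda E(z_{m-1})-B_mE(z_m),$$

$$\psi_i=\Lambda E(z_{i-1})-\Lambda E(z_i)\qquad(1<i<m).$$

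For the other waves take $\psi_j=\Lambda E(\nu_{j^+})+e^{\phi_{j^-}}v_{j^-}$, with admissible nonzero points distinct from each other and from the $z_i$.

Let $Z$ consist of $z_1,\dots,z_{m-1}$ and these points $\nu_{j^+}$. Choose $B_0=1/b_Z(z_0)$ and $B_m=1/b_Z(z_m)$. Replacing $\psi_m$ by $\psi_1+\dots+\psi_m$ does not change $\Psi$. Hence, as $\Lambda\to\infty$,

$$\Lambda^{1-N}\Psi\longrightarrow\pm\bigwedge_{z\in Z}E(z)\wedge\big(B_0E(z_0)-B_mE(z_m)\big),$$

locally with all derivatives.

By (3.2), the squared norm of the limit is $\|E(z_0)-E(z_m)\|^2$ times the exponential of an affine function. This is a breather (3.3) with $X=0$ and $Y=\pi$ at the origin. By (3.4), $u(\mathbf 0)$ tends to a number larger than $16(\operatorname{Re}\zeta_c)^2$.

A state of nonzero weight uses each of $z_1,\dots,z_{m-1}$ at most once. It therefore has at most $N-1$ factors $\Lambda$. Equality holds exactly for the states made of all points of $Z$ and one of $z_0,z_m$. These states have the same occupation, so $W_{d'}/W\to0$ at the origin.

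Fix a large $\Lambda$ and separate the coincident points slightly. Both strict inequalities persist by continuity.

(b) Fix an occupation $g$, and a state $S$ with $d(S)=g$ and $w_S=W_g$ at $\mathbf x_0$. Up to a unimodular factor, the coefficient of $e_S$ in $F_g(\mathbf x_0)$ is a polynomial $\Pi$ in the $e^{i\vartheta_j}$, of degree at most one in each. Different states give different monomials, so one coefficient of $\Pi$ has modulus $W_g$.

Since $|1+be^{i\vartheta}|\ge|\sin\vartheta|$ for real $b$, we have

$$\int_0^{2\pi}|A+Be^{i\vartheta}|^{-1/2}d\vartheta\le C\max(|A|,|B|)^{-1/2}.$$

Apply this in each variable, keeping each time the part that contains the monomial of $S$. It gives $\int|\Pi|^{-1/2}d\vartheta\le CW_g^{-1/2}$. By Markov's inequality, $\|F_g\|\ge2\eta W_g$ at $\mathbf x_0$ for all $g$, outside a set of measure $C\sqrt\eta$.

For $\epsilon|\mathbf h|\le1$, every state of occupation $g$ satisfies

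$$z_S(\mathbf x_0+\mathbf h)=e^{\phi_g(\mathbf h)}z_S(\mathbf x_0)\big(1+O(\epsilon|\mathbf h|)\big).$$

So $\|F_g\|/W_g$ changes by $O(\epsilon|\mathbf h|)$, and it stays at least $\eta$ for $|\mathbf h|\le\eta/(C\epsilon)$. Proposition 1 now applies. ∎

**Remark 4.** The height $16(\operatorname{Re}\zeta_c)^2$ in (a) is that of the KPI lump with spectral point $\zeta_c$. In (b) one may take $\eta=\epsilon^{1/4}$. The radius is then of order $\epsilon^{-3/4}$. This is far larger than the phase shifts when the spectral distances are powers of $\epsilon$.

### 3.4 Amplitude at the midpoint of the breather-soliton stem

We return to the solution of [12], which is (1.2) with $\xi_2=\bar\xi_1$, real $\xi_3$ and $a_{12}>1$. Write $a_{13}=\rho e^{i\varphi}$. In the weak case $\rho\to0$, the midpoint $M_*$ of the stem is given by

$$\xi_3=2\operatorname{Re}\xi_1+\ln a_{12}=-\ln\rho .$$

**Proposition 2.** *As $\rho\to0$ with $k_1,k_3$ bounded, uniformly in time,*

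$$u(M_*)=\frac{(2\operatorname{Re}k_1-k_3)^2}{2}-4\sqrt{\frac{\rho}{a_{12}}}\,\operatorname{Re}\!\big[\bar k_1(k_1-k_3)e^{-i\varphi/2}\big]\cos\!\Big(\operatorname{Im}\xi_1(M_*)+\frac\varphi2\Big)+O(\rho). \tag{3.8}$$

*Proof.* Put $h=\operatorname{Re}\xi_1+\frac12\ln a_{12}$, $X=h-\xi_3/2$ and $\kappa=X_x=\operatorname{Re}k_1-k_3/2$. Then

$$\frac{f}{2e^{h+\xi_3/2}}=\cosh X+G+\frac12\big(e^{-h-\xi_3/2}+\rho^2e^{h+\xi_3/2}\big),$$

$$G=a_{12}^{-1/2}\operatorname{Re}\big[e^{i\operatorname{Im}\xi_1}\big(e^{-\xi_3/2}+a_{13}e^{\xi_3/2}\big)\big].$$

At $M_*$ we have $X=0$. There $G$ is $O(\sqrt\rho)$ and the last term is $O(\rho)$, together with their $x$-derivatives. Expanding the logarithm gives

$$u(M_*)=2\kappa^2+2(G_{xx}-\kappa^2G)+O(\rho).$$

The operator $\partial_x^2-\kappa^2$ multiplies the first exponential in $G$ by

$$(i\operatorname{Im}k_1-k_3/2)^2-\kappa^2=-\bar k_1(k_1-k_3),$$

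and the second by the complex conjugate of this number. Substituting $e^{-\xi_3/2}=\sqrt\rho$ gives (3.8). ∎

The limit left open in [12] is therefore $\frac12(2\operatorname{Re}k_1-k_3)^2$. In the strong case, divide $f$ by $e^{\xi_3}$. This replaces $(\xi_1,\xi_3,a_{13})$ by $(\xi_1+\ln a_{13},-\xi_3,1/a_{13})$, and the limit is $\frac12(2\operatorname{Re}k_1+k_3)^2$.

**Remark 5.** At $M_*$ we have $e^{-R}=\sqrt\rho$, and $\epsilon$ can be taken comparable to $\rho$. The angle $\varphi$ is set by the direction in which the two spectral points approach each other, and $\operatorname{Im}\xi_1(M_*)$ is set by a phase constant. For nonreal $k_1$ we can therefore keep the coefficient of $\sqrt\rho$ in (3.8) away from zero. Hence $e^{-R}$ in (2.6) cannot be replaced by $o(e^{-R})$ for KPI.

## 4 Conclusions

The stems of a quasi-resonant KP solution are determined by its resonance graph. A stem is the single wave whose spectral points are the two terminal vertices of a path, and its extent is controlled by the phase shifts across the interior vertices. For generic vertices, this description holds outside boundedly many discs at every time, by (2.4).

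In comparison with [12], the number of waves and the pattern of quasi-resonances are arbitrary, and the virtual soliton approximation comes with a proved error bound. Two effects go beyond the solutions treated there. KPII stems that need three or more waves have finite lifetimes. For KPI, a cycle of breathers can cancel the dominant terms, and such cycles are the only obstruction to a uniform approximation.

Our constants depend on $N$ and on the limiting spectral points. We have not described the interior of the junctions, nor the full pattern for the exceptional phases in Theorem 4(b).

## Appendix A

We check that (3.1) gives the KPI solutions (1.2) made of real solitons and regular breathers, with all $a_{ij}$ finite and nonzero.

For KPI, $\phi(-\bar\nu)=-\overline{\phi(\nu)}$. A real soliton has $(P,Q)=(\nu,-\bar\nu)$. Dividing $f$ by its exponential interchanges $P$ and $Q$ and shifts the other phases, so we may assume $\operatorname{Re}\nu>0$.

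A breather consists of the pairs $(P,Q)$ and $(-\bar Q,-\bar P)$. Its internal coefficient is $|P+\bar Q|^2/(4\operatorname{Re}P\operatorname{Re}Q)$, and regularity means that this exceeds $1$. Then $\operatorname{Re}P\operatorname{Re}Q>0$, so one of the two pairs lies in the right half-plane. We take that pair as $(\nu_{j^+},\nu_{j^-})$.

Expand (3.1) as a sum over pairs of states $S,T$. A term vanishes unless $S$ and $T$ have the same free ends. If they select the points $s_j$ and $s_j'$ on the remaining waves, Cauchy's formula gives the coefficient

$$\prod_j\frac{2\sqrt{\operatorname{Re}s_j\operatorname{Re}s'_j}}{s_j+\bar s'_j}\;\prod_{i<j}\frac{(s_i-s_j)(\bar s'_i-\bar s'_j)}{(s_i+\bar s'_j)(s_j+\bar s'_i)} .$$

The terms are indexed by two binary choices for each breather and one for each soliton. Every factor depends on at most two of these choices. After division by the term in which all ends $j^-$ are selected, the sum therefore has the form (1.2). The coefficient coupling two choices is the cross ratio $a_{ij}$ of the corresponding pairs $(P,Q)$.

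The factors that depend on one choice are nonzero. They are positive for a soliton and complex conjugate for the two members of a breather. They are absorbed in the constants $\xi_i^0$, which take all admissible values as the $\phi_\alpha^0$ vary.
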